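\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\FW}{\mathbb{FW}}
\newcommand{\leg}{\operatorname{Leg}}

\title{A short proof of the rigidity of the Fermat webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mar\'{\i}n and Pereira proved that the duals of reduced convex foliations are flat webs, and that the dual of the Fermat foliation of degree $d\ge3$ is rigid among flat webs, except for one modulus when $d=4$. We give short proofs of both theorems and of their barycenter criterion. The main tool is a formula which writes the curvature of a web as a sum over its directions rather than over its $3$-subwebs. The case $d=4$, which relied on a computer, is done by hand.
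\end{abstract}

\maketitle

\section{Introduction}

The curvature $K(\W)$ of a planar web $\W$ is the sum of the Blaschke curvatures of its $3$-subwebs. It is an intrinsic meromorphic $2$-form, holomorphic away from the discriminant $\Delta(\W)$, and $\W$ is {\bf flat} when it vanishes. In \cite{MP}, Mar\'{\i}n and Pereira found, for each $d\geq 3$, an irreducible component of the variety $\FW(d,1)$ of flat $d$-webs of degree one on the projective plane. Our purpose is to give a simpler proof of this result, Theorem \ref{T:3} below. The other two main theorems of \cite{MP} are proved along the way.

\subsection{Regularity of the curvature}
The plane $\pp^2$ carries no non-zero holomorphic $2$-form, so flatness can be tested at the generic points of the discriminant. This idea is due to Pereira and Pirio \cite{CDQL}, as is the completely decomposable case of the following criterion.

\begin{THM}\label{T:1}
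Let $\W=\W_2\boxtimes\W_k$ be a germ of $(k+2)$-web. Suppose that the divisors $\Delta(\W)$ and $\Delta(\W_2)$ are equal and supported on a smooth curve $C$. Then $K(\W)$ is holomorphic exactly when $C$ is invariant by $\W_2$ or by the barycenter $\beta_{\W_2}(\W_k)$.
\end{THM}

The directions of $\beta_{\W_2}(\W_k)$ are obtained by deleting a direction of $\W_2$ from the projectivized tangent plane, and averaging those of $\W_k$ in the remaining affine line.

\subsection{Convex foliations}
The tangent lines to the leaves of a foliation $\F$ of degree $d$ on $\pp^2$ describe a $d$-web of degree one on the dual plane, the {\bf Legendre transform} $\leg\F$. This identifies the foliations of degree $d$ with a Zariski open set of such webs. The inflection divisor $I(\F)$ has degree $3d$ and contains every invariant line \cite{P}. One calls $\F$ {\bf reduced convex} if $I(\F)$ consists of $3d$ distinct invariant lines.

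\begin{THM}\label{T:2}
Every reduced convex foliation of degree $d\ge3$ has a flat Legendre transform.
\end{THM}

\subsection{Rigidity}
The {\bf Fermat foliation} $\F_d$ is defined by $x^d\partial_x+y^d\partial_y+z^d\partial_z$. It is reduced convex, since it leaves invariant the $3d$ lines
\[
xyz(x^n-y^n)(y^n-z^n)(z^n-x^n)=0,\qquad n=d-1.
\]
Let $\mathcal O_d$ be the $PGL(3,\C)$-orbit of $\leg\F_d$.

\begin{THM}\label{T:3}
For $d=3$ and for $d\ge5$, the closure of $\mathcal O_d$ is an irreducible component of $\FW(d,1)$. The closure of $\mathcal O_4$ has codimension one in an irreducible component of $\FW(4,1)$.
\end{THM}

\subsection{Earlier proofs}
In \cite{MP} the poles of the curvature are found by passing to ramified coverings and expanding each type of $3$-subweb. Bedrouni and Mar\'{\i}n \cite{BM22} and Bedrouni \cite{B} obtained more general criteria, which also yield Theorem \ref{T:2}, again by sorting the $3$-subwebs into types. Here we sum over the $3$-subwebs \emph{before} expanding (Proposition \ref{P:formula}), after which the poles can be read off in a few lines. The polar parts themselves are not new: Lemma \ref{L:inv} and the reduced case of Lemma \ref{L:double} correspond to cases of \cite[Theorem 2.1]{BM22}. Our starting identity \eqref{E:eta} is a variant of \cite[Lemma 2.8]{BM22}, written in terms of the values of H\'enaut's linearization polynomial \cite{H}.

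For Theorem \ref{T:3} we keep the plan of \cite{MP}, which is to show that certain radial singularities survive flat deformations. The conclusion is then reached as follows.
\begin{enumerate}
\item For $d=3$ we compare two coefficients of a cubic polynomial. This replaces Riccati foliations, their monodromy and Liouville's theorem. (This case also follows from the classification in \cite[Th\'eor\`eme 6.1]{BM18}, which likewise exploits lines through non-radial singularities.)
\item For $d\ge4$ we use the first order equations of \cite[\S8]{MP}, but only to bound the dimension of one vector space. No normalization or induction on the order of a deformation is needed.
\item For $d=4$ one must also know that the foliations of Lins Neto's pencil \cite{LN} have flat duals. This was checked with Maple in \cite{MP}, where a geometric proof was asked for. We deduce it from the fact that the bitangent lines form a cubic curve.
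\end{enumerate}

Besides the basic facts recalled above, we quote only that the discriminant of a $d$-web of degree one has degree $(d-1)(d+2)$; see \cite[Chapter 1]{PP}.

\section{Regularity of the curvature}

\subsection{A formula for the curvature}
In suitable local coordinates $(p,q)$, away from isolated points, a $d$-web is given by $f(x;p,q)=0$, where $x=-dq/dp$ and $f$ is a polynomial of degree $d$ in $x$ with invertible leading coefficient. To its roots $x_1,\dots,x_d$ we attach
\[
\omega_i=dq+x_i\,dp,\qquad D_i=\partial_p-x_i\partial_q,\qquad\text{so that}\quad \omega_j(D_i)=x_j-x_i .
\]
By definition $K(\W)=\sum_{i<j<k}d\eta_{ijk}$, where $\eta_{ijk}$ is the $1$-form satisfying
\[
d\big((x_j-x_k)\omega_i\big)=\eta_{ijk}\wedge(x_j-x_k)\omega_i
\]
and the two equations obtained by permuting $i,j,k$ cyclically in $(x_j-x_k)\omega_i$.

\begin{prop}\label{P:formula}
Set $A=xf_q-f_p$ and $\theta=\theta_1+\dots+\theta_d$, where
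\[
\theta_i=\frac{A}{6f_x^2}\Big(f_{xxx}\,(dq+x\,dp)-3(d-2)f_{xx}\,dp\Big)\Big|_{x=x_i}.
\]
Then $K(\W)-d\theta$ is holomorphic.
\end{prop}

\begin{proof}
Put $u_i=\partial_qx_i$ and $\varphi_i=D_ix_i$. Since $d\omega_i=-u_i\,dp\wedge\omega_i$, the form $\eta_{123}$ is characterized by $\eta_{123}(D_1)=D_1\log(x_2-x_3)-u_1$ and the two analogous equations. We claim that
\begin{equation}\label{E:eta}
\eta_{123}=\sum_{\text{cyclic}}\left(d\log(x_j-x_k)-u_i\,dp+\varphi_i\,\frac{\omega_j+\omega_k-\omega_i}{(x_i-x_j)(x_i-x_k)}\right).
\end{equation}
By symmetry it suffices to evaluate on $D_1$. The three terms containing the $\varphi_i$ give $-\sum_{j=2,3}\frac{\varphi_1-\varphi_j}{x_1-x_j}$. On the other hand $D_1=D_j-(x_1-x_j)\partial_q$, so
\[
D_1\log(x_1-x_j)=\frac{\varphi_1-\varphi_j}{x_1-x_j}+u_j\qquad(j=2,3).
\]
This proves the claim.

Now sum \eqref{E:eta} over all triples. The logarithmic terms are closed. The terms $u_i\,dp$ add up to a constant multiple of the holomorphic form $\partial_q(x_1+\dots+x_d)\,dp$. Since $\omega_j+\omega_k-\omega_i=\omega_i-(x_i-x_j)dp-(x_i-x_k)dp$, the coefficient of $\varphi_i$ is
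\[
e_2\,\omega_i-(d-2)e_1\,dp,
\]
where $e_1,e_2$ are the first two elementary symmetric functions of the $1/(x_i-x_j)$, $j\ne i$. The identity $f(x_i+t)=tf_x(x_i)\prod_{j\ne i}\big(1+\frac{t}{x_i-x_j}\big)$ gives $e_1=f_{xx}/(2f_x)$ and $e_2=f_{xxx}/(6f_x)$. Finally, applying $D_i$ to $f(x_i;p,q)=0$ gives $\varphi_i=A/f_x$.
\end{proof}

\subsection{Lemmata}
If $x_i$ is a simple root at some point, then $\theta_i$ is holomorphic there. The {\bf contribution} of a multiple root is the sum of the $\theta_i$ over the roots which converge to it. It is a single-valued form.

Near a double root we can write $f=g\cdot\big((x-x_0)^2-v\big)$, where $x_0$ and $v$ are holomorphic in $(p,q)$, and $g$ is a polynomial in $x$ with $g(x_0)\neq0$. We attach $\omega_0$ and $D_0$ to $x_0$ as above. At $x=x_0$, and modulo $v$, we have
\begin{equation}\label{E:jets}
A\equiv g\,D_0v,\qquad f_q\equiv-g\,v_q,\qquad f_{xx}\equiv2g,\qquad f_{xxx}\equiv6g_x .
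\end{equation}

\begin{lemma}\label{L:double}
Up to a holomorphic form, the contribution of a double root is
\[
\frac{D_0v}{2v}\,\beta,\qquad\text{where}\quad\beta=\frac{g_x(x_0)}{g(x_0)}\,\omega_0-(d-2)\,dp .
\]
\end{lemma}

\begin{proof}
Let $N(x)=A\big(f_{xxx}(dq+x\,dp)-3(d-2)f_{xx}\,dp\big)/(6g^2)$. At the roots $x_0\pm\sqrt v$ we have $f_x^2=4vg^2$, so the contribution is
\[
\frac{N(x_0+\sqrt v)+N(x_0-\sqrt v)}{4v}=\frac{N(x_0)}{2v}+\text{holomorphic}.
\]
By \eqref{E:jets}, $N(x_0)\equiv(D_0v)\beta$ modulo $v$.
\end{proof}

\begin{lemma}\label{L:inv}
Suppose that $f=qU+x^\nu V$, where $\nu\ge2$ and $U,V$ are units at $(0;p_0,0)$. Up to a holomorphic form, the contribution of the root $0$ is a constant multiple of $dq/q$.
\end{lemma}

\begin{proof}
At each of the $\nu$ small roots $x^\nu V=-qU$. Hence $A=xU+O(x^2)$ and
\[
\partial_x^kf=\nu(\nu-1)\cdots(\nu-k+1)Vx^{\nu-k}+O(x^{\nu-k+1})\qquad(k=1,2,3).
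\]
Substituting, we get
\[
\theta_i=\frac{(\nu-1)(\nu-2)\,U}{6\nu\,x^\nu V}\,dq+O(x^{1-\nu})
=-\frac{(\nu-1)(\nu-2)}{6\nu}\,\frac{dq}{q}+O\big(|q|^{-1+1/\nu}\big).
\]
The sum of the $\nu$ error terms is single-valued and holomorphic for $q\ne0$. Being $o(1/|q|)$, it extends holomorphically.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Let $h$ be a reduced equation of $C$. At a generic point of $C$ there are one double root and $k=d-2$ simple roots $x_1,\dots,x_k$, and $v$ is a unit times $h^m$ for some $m\geq1$. By Lemma \ref{L:double},
\[
\theta=\frac{m\,D_0h}{2h}\,\beta+\text{holomorphic},\qquad
\beta=\sum_{j=1}^k\frac{\omega_0}{x_0-x_j}-k\,dp .
\]
Along $C$ the barycenter $\bar x$ is given by $\frac k{x_0-\bar x}=\sum\frac1{x_0-x_j}$, so its direction is $\ker\beta$.

If $C$ is $\W_2$-invariant, then $h$ divides $D_0h$ and $\theta$ is holomorphic. Suppose it is not. Then $d\theta$ has a double pole unless $\beta=c\,dh$ at the points of $C$, for some function $c$; that is, unless $C$ is invariant by the barycenter. In that case $c\,D_0h=\beta(D_0)=-k$ on $C$. So $\theta+\frac{mk}2\,dh/h$ is holomorphic, and therefore $d\theta$ is too. \qed

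\section{Legendre transform and radial singularities}

Let $\F$ be a foliation of degree $d\geq3$, given in an affine chart by a vector field $X=A\partial_x+B\partial_y$ with isolated zeros. If $(p,q)$ stands for the line $y=px+q$, then $\leg\F$ is defined by
\[
f(x;p,q)=B(x,px+q)-pA(x,px+q).
\]
Note that $xf_q-f_p=A(x,px+q)$, so our two uses of the letter $A$ agree. The roots of $f$ are the abscissae of the tangencies of $\F$ with the line. Near a non-invariant line we choose the chart with no tangency at infinity, so that $f$ has degree $d$.

A singularity $s$ is {\bf radial} if the linear part of $X$ at $s$ is a non-zero multiple of the identity. Since $f_x=(B_x+pB_y)-p(A_x+pA_y)$ and $f_q=B_y-pA_y$, the following holds at any singularity $s$.
\begin{itemize}
\item[($\star$)] A line through $s$ has a multiple tangency at $s$ if and only if it is an eigenline of the linear part. In that case the value of $f_q$ at $s$ is the other eigenvalue.
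\end{itemize}

\begin{prop}\label{P:regular}
Let $s$ be a radial singularity. If a generic line through $s$ has only simple tangencies away from $s$, then $K(\leg\F)$ has no pole along the dual line $\check s$.
\end{prop}

\begin{proof}
Put $s$ at the origin, so that $\check s=\{q=0\}$. By ($\star$), $f_q(0;p,0)\ne0$ and $f(x;p,0)=x^\nu V(x,p)$, with $\nu\ge2$ and $V(0,p)\not\equiv0$. So Lemma \ref{L:inv} applies for generic $p_0$, and $d\theta$ is holomorphic there.
\end{proof}

In the other direction, flatness produces radial singularities. Set
\[
\Phi=Af_{xxx}-3(d-2)f_{xx}f_q .
\]

\begin{prop}\label{P:key}
Let $\leg\F$ be flat. Suppose that a line has a double tangency at a point $s$ and $d-2$ simple tangencies elsewhere. If $f_q\Phi\ne0$ at the double root, then $s$ is a radial singularity.
\end{prop}

\begin{proof}
By \eqref{E:jets}, $v_q\neq0$, so $C=\{v=0\}$ is a germ of smooth curve with coordinate $p$. Pulling back to $C$ and using \eqref{E:jets} again,
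\[
\omega_0|_C=-\frac{D_0v}{v_q}\,dp=\frac A{f_q}\,dp,\qquad\qquad
\beta|_C=\frac{\Phi}{3f_{xx}f_q}\,dp\ne0 .
\]
By Lemma \ref{L:double}, $d\theta$ has a double pole unless $D_0v$ vanishes on $C$. Therefore $A=0$, and so $B=pA=0$, at the double tangency of every line of $C$. Singularities being isolated, this tangency point is always $s$. By ($\star$) the linear part at $s$ has infinitely many eigenlines, and it has the non-zero eigenvalue $f_q$.
\end{proof}

\begin{cor}\label{C:key}
Let $\leg\F$ be flat and let $s$ be a singularity with invertible linear part. If some line has a double tangency at $s$ and simple tangencies elsewhere, then $s$ is radial.
\end{cor}

\begin{proof}
At $s$ we have $A=0$, $f_{xx}\neq0$ and, by ($\star$), $f_q\ne0$. Hence $\Phi\neq0$.
\end{proof}

\section{Flatness of the duals of convex foliations}\label{S:convex}

In an affine chart $I(\F)$ is defined by $I=A\,X(B)-B\,X(A)$. The next lemma condenses the count made in \cite[Lemma 4.1]{MP}.

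\begin{lemma}\label{L:linear}
The singularities of a reduced convex foliation have non-zero linear part.
\end{lemma}

\begin{proof}
Put the singularity at the origin. Let $m$ and $t$ be the vanishing orders there of $X$ and of $T=xB-yA\not\equiv0$. The identity $xI=A\,X(T)-T\,X(A)$ shows that $I$ has order at least $t+2m-2$. This order is the number of invariant lines through the origin. Each of them divides $T$, so there are at most $t$. Hence $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
At a tangency which is a regular point of $\F$ we have $p=B/A$ and $f_x=I/A^2$. If it is multiple, the point lies on an invariant line, which must be the tangent line. Thus \emph{non-invariant lines have multiple tangencies only at singular points}.

There are finitely many invariant lines and singular points. So each component of $\Delta(\leg\F)$ is dual to a singularity $s$ with infinitely many eigenlines, and $s$ is radial by Lemma \ref{L:linear}. A generic line through $s$ meets no other singularity, so Proposition \ref{P:regular} applies. Hence $K(\leg\F)$ has no poles, and it vanishes.
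\end{proof}

\section{Deformations of the Fermat foliations}

In the chart $z=1$, the foliation $\F_d$ is given by $A=x^d-x$ and $B=y^d-y$. The points of $\Gamma=\{x^n=y^n=z^n\}$, $n=d-1$, are radial singularities with eigenvalue $n$. So a foliation $\F$ close to $\F_d$ has a unique singularity $s(\F)$ near each $s\in\Gamma$, and it depends holomorphically on $\F$. The following is a form of \cite[Corollary 6.2]{MP}.

\begin{prop}\label{P:persist}
If $\F$ is close to $\F_d$ and $\leg\F$ is flat, then $s(\F)$ is radial for every $s\in\Gamma$.
\end{prop}

\begin{proof}
Consider first $\F_d$ and a generic line through $s=(x_0,y_0)$. Then $f$ has degree $d$, and at $s$
\[
A=f=f_x=0,\qquad f_q=n,\qquad f_{xx}=d(d-1)\,p\,(p\,y_0^{d-2}-x_0^{d-2})\ne0 .
\]
The other roots are simple by Section \ref{S:convex}. For fixed $p$, the system $f=f_x=0$ in the unknowns $(x,q)$ has Jacobian $-f_qf_{xx}\ne0$. It therefore has a nearby solution for $\F$. By continuity $f_q\Phi\ne0$ there and the other roots remain simple. By Proposition \ref{P:key} this solution is a radial singularity near $s$, which must be $s(\F)$.
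\end{proof}

By Theorem \ref{T:2}, $\mathcal O_d\subset\FW(d,1)$. Moreover $\dim\mathcal O_d=8$, because the identity component of the stabilizer fixes the singular points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$. For $d\ne4$ it thus remains to see that $\FW(d,1)$ has dimension at most $8$ at $\leg\F_d$.

\section{Rigidity I: degree three}

\begin{prop}\label{P:three}
If $\F$ is close to $\F_3$ and $\leg\F$ is flat, then $\leg\F\in\mathcal O_3$.
\end{prop}

\begin{proof}
After a projective transformation close to the identity, the four radial singularities $s(\F)$ are the points $(\pm1,\pm1)$. A line through two of them has at least four tangencies, so it is invariant. These six lines are also invariant by the foliation of degree two defined by
\[
Y=y(1-x^2)\partial_x+x(1-y^2)\partial_y .
\]
Let $X$ and $X_0$ be nearby vector fields defining $\F$ and $\F_3$ in the affine chart. The tangency polynomials $X\wedge Y$ and $X_0\wedge Y\neq0$ have degree at most $3+2+1$ and vanish on the six lines. After rescaling $X$ by a constant close to $1$, they are equal. As $Y$ has isolated zeros, $X=X_0+\ell Y$ for a small affine function $\ell=\ell_0+\ell_1x+\ell_2y$. In other words,
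\[
A=(x^2-1)(x-\ell y),\qquad B=(y^2-1)(y-\ell x).
\]

Let $\epsilon=\pm1$. At $(\epsilon,0)$ the field $X_0$ has eigenvalues $2$ and $-1$, and $y=0$ is an eigenline. So $X$ has a nearby singularity on the line $x=\epsilon$ whose linear part is invertible and not radial. It has an eigenline $y=px+q$ with $p,q=O(|\ell|)$, where $|\ell|=\max|\ell_i|$. On this line, coefficientwise,
\[
f=-px^3+\ell_1x^2+\ell_0x-q+O(|\ell|^2).
\]
The root $\epsilon$ is multiple by ($\star$), and it cannot be exactly double by Corollary \ref{C:key}. Hence $f$ is a multiple, possibly zero, of $(x-\epsilon)^3=x^3-3\epsilon x^2+3x-\epsilon$. It follows that $\ell_1+\epsilon\ell_0=O(|\ell|^2)$. Using both signs, and then exchanging $x$ and $y$, we get $|\ell|=O(|\ell|^2)$. Thus $\ell=0$.
\end{proof}

\section{Rigidity II: higher degrees}

\subsection{The upper bound}

\begin{prop}\label{P:bound}
The dimension of $\FW(d,1)$ at $\leg\F_d$ is at most $8$ if $d\ge5$, and at most $9$ if $d=4$.
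\end{prop}

\begin{proof}
Represent foliations by forms $P\,dx+Q\,dy+R\,dz$ with homogeneous coefficients of degree $d+1$ and $xP+yQ+zR=0$. In the chart $z=1$ we have $(P,Q)=(-B,A)$, so $P_x=Q_y=0$ at a radial singularity. Using also the chart $x=1$, Proposition \ref{P:persist} shows that the foliations near $\F_d$ with flat dual satisfy
\[
P_x=Q_y=R_z=0\quad\text{at }s(\F),\qquad s\in\Gamma .
\]
For $\F_d$ we have $P=yz(z^n-y^n)$ and its cyclic permutations, so $P_x,Q_y,R_z$ vanish identically. The motion of $s(\F)$ therefore does not enter the linearized equations, which define the vector space
\[
\mathcal T=\{P\,dx+Q\,dy+R\,dz\ :\ P_x,\ Q_y,\ R_z\text{ vanish on }\Gamma\}.
\]
It suffices to show that $\dim\mathcal T\le9$ for $d\ge5$, and $\dim\mathcal T\le10$ for $d=4$.

Take an element of $\mathcal T$ and divide $P_x(x,y,1)$ by $x^n-1$ and $y^n-1$. The remainder has degree less than $n$ in each variable and vanishes on $\Gamma$, so it is zero. Hence
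\begin{equation}\label{E:S}
P_x=xS_1+yS_2+zS_3,
\end{equation}
where each $S_i$ is a linear combination of $x^n,y^n,z^n$ whose coefficients add up to zero. The same holds for $Q_y$ and $R_z$.

On $z=0$ we can write $(P,Q)=(yG,-xG)$, with $G(x,y)$ homogeneous of degree $d$. Suppose that $x^iy^j$ occurs in $G$, with $i,j\ge1$. Then $x^{i-1}y^{j+1}$ occurs in $P_x$, so $i\le2$ by \eqref{E:S}. Likewise $j\le2$. Thus $G$ is a combination of $x^d$ and $y^d$, plus a term $e\,x^2y^2$ if $d=4$.

Define $G',e'$ on $x=0$ and $G'',e''$ on $y=0$ by cyclic permutation. For $d=4$ we find $S_1=2e\,y^3-2e''z^3$, so $e=e''$, and by symmetry $e=e'$. Hence the linear map $(G,G',G'')$ on $\mathcal T$ has rank at most $6$ for $d\ge5$, and at most $7$ for $d=4$.

On its kernel, $yz$ divides $P$ and hence $P_x$. By \eqref{E:S} this forces $P_x=0$. So $P=yz\tilde P(y,z)$, and similarly $Q=zx\tilde Q(z,x)$ and $R=xy\tilde R(x,y)$. The relation $\tilde P+\tilde Q+\tilde R=0$ now gives
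\[
(\tilde P,\tilde Q,\tilde R)=(\lambda_2y^n-\lambda_3z^n,\ \lambda_3z^n-\lambda_1x^n,\ \lambda_1x^n-\lambda_2y^n),\qquad\lambda_i\in\C .
\]
So the kernel has dimension at most $3$.
\end{proof}

\subsection{Lins Neto's pencil}
Let $\F^\tau$ be the deformation of $\F_4$ defined by
\[
(x^4+2\tau y^2z^2)\partial_x+(y^4+2\tau z^2x^2)\partial_y+(z^4+2\tau x^2y^2)\partial_z .
\]
In the chart $z=1$ we have $A=(x^3-1)(x-2\tau y^2)$ and $B=(y^3-1)(y-2\tau x^2)$. From this and the symmetry in $x,y,z$ we see that, for small $\tau$, the nine points of $\Gamma$ and the three coordinate points are radial singularities.

\begin{prop}\label{P:pencil}
For small $\tau\ne0$, the web $\leg\F^\tau$ is flat and its discriminant contains a smooth cubic.
\end{prop}

\begin{proof}
The tangencies with the line $ax+by+cz=0$ are cut out by
\[
F=ax^4+by^4+cz^4+2\tau(ay^2z^2+bz^2x^2+cx^2y^2).
\]
We claim that $F$ restricts to a square on this line when $(a:b:c)$ is a generic point of the smooth cubic
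\[
E=\{\tau^2(a^3+b^3+c^3)=(1-2\tau^3)\,abc\}.
\]
Heron's polynomial $H=a^4x^4+b^4y^4+c^4z^4-2(b^2c^2y^2z^2+c^2a^2z^2x^2+a^2b^2x^2y^2)$ is divisible by $ax+by+cz$. Put $a'=a+\tau bc/a$ and define $b',c'$ cyclically. Then, on $E$,
\[
F-\frac{\tau^2}{abc}\,H=\tau a'b'c'\Big(\frac{x^2}{a'}+\frac{y^2}{b'}+\frac{z^2}{c'}\Big)^2 .
\]
Indeed, the coefficient of $y^2z^2$ is $2\tau a'$ on both sides, and those of $x^4$ agree because
\[
a'\Big(a-\frac{\tau^2a^3}{bc}\Big)-\tau b'c'=\frac a{bc}\Big((1-2\tau^3)\,abc-\tau^2(a^3+b^3+c^3)\Big).
\]
The claim follows by symmetry.

A root of multiplicity $\nu$ along a curve adds at least $\nu-1$ to the order of the discriminant along it. This is because the discriminant of the corresponding monic factor, centered at that root, has weight $\nu(\nu-1)$ in coefficients of weight at most $\nu$, all vanishing on the curve. Consequently
\[
\Delta(\leg\F^\tau)\ \ge\ 2E+\sum\check s ,
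\]
where $s$ runs over the twelve radial singularities. Both sides have degree $18$, so they are equal. In particular a generic line through $s$ has no multiple tangency other than $s$, and by Proposition \ref{P:regular} the curvature has no pole along $\check s$.

The equality also shows that at a generic point of $E$ there are two distinct double roots, and that for each of them $v$ is a unit times a reduced equation $h$ of $E$. Their contributions add up to a logarithmic form, as observed in \cite[Remark 2.3]{BM22}. To check this, write $x_1$ and $x_2$ for the two functions playing the role of $x_0$ in Lemma \ref{L:double}. For the first root, modulo $h$,
\[
\beta\equiv\frac{2\omega_1}{x_1-x_2}-2\,dp=\frac{2\omega_2}{x_1-x_2},
\]
and symmetrically for the second. So, up to a holomorphic form,
\[
\theta=\frac{(D_1h)\,\omega_2-(D_2h)\,\omega_1}{(x_1-x_2)\,h}=-\frac{dh}h ,
\]
as one sees by evaluating on $D_1$ and $D_2$. Thus the curvature has no pole along $E$ either, and it vanishes.
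\end{proof}

\subsection{Proof of Theorem \ref{T:3}}
For $d\ne4$, Propositions \ref{P:three} and \ref{P:bound} show that $\FW(d,1)$ has dimension $8=\dim\mathcal O_d$ at $\leg\F_d$. So $\overline{\mathcal O_d}$ is an irreducible component.

For $d=4$, let $Z$ be the Zariski closure of the union of the orbits of the webs $\leg\F^\tau$, $\tau$ small. It is irreducible, contains $\mathcal O_4$, and lies in $\FW(4,1)$ by Proposition \ref{P:pencil}. The discriminant of $\leg\F_4$ consists of lines by Section \ref{S:convex}, so $\leg\F^\tau\notin\mathcal O_4$ for small $\tau\ne0$. Since an orbit is open in its closure, $Z\ne\overline{\mathcal O_4}$, and hence $\dim Z\ge9$. By Proposition \ref{P:bound}, $Z$ is an irreducible component of dimension $9$, in which $\overline{\mathcal O_4}$ has codimension one. \qed

\begin{thebibliography}{9}

\bibitem{B} S. Bedrouni, \emph{Holomorphy of the curvature of planar webs along an invariant curve and applications to the flatness of certain webs on $\pp^2_{\C}$}, arXiv:2606.13373.

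\bibitem{BM18} S. Bedrouni and D. Mar\'{\i}n, \emph{Tissus plats et feuilletages homog\`enes sur le plan projectif complexe}, Bull. Soc. Math. France \textbf{146} (2018); arXiv:1607.00877.

\bibitem{BM22} S. Bedrouni and D. Mar\'{\i}n, \emph{A criterion for the holomorphy of the curvature of smooth planar webs and applications to dual webs of homogeneous foliations on $\pp^2_{\C}$}, arXiv:2209.02381.

\bibitem{H} A. H\'enaut, \emph{Sur la lin\'earisation des tissus de $\C^2$}, Topology \textbf{32} (1993).

\bibitem{LN} A. Lins Neto, \emph{Some examples for the Poincar\'e and Painlev\'e problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem{MP} D. Mar\'{\i}n and J. V. Pereira, \emph{Rigid flat webs on the projective plane}, Asian J. Math. \textbf{17} (2013), 163--192; arXiv:1008.3690.

\bibitem{P} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001).

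\bibitem{CDQL} J. V. Pereira and L. Pirio, \emph{The classification of exceptional CDQL webs on compact complex surfaces}, Int. Math. Res. Not. (2010).

\bibitem{PP} J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, Springer, 2015; arXiv:1107.0595.

\end{thebibliography}

\end{document}
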